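\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\cE}{\mathcal{E}}

\title[The connection problem for quantum affine KZ equations]{An elementary solution of the connection problem for quantum affine KZ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
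Stokman expressed in theta functions the connection matrices of the quantum affine Knizhnik-Zamolodchikov (KZ) equations with values in a principal series module. We give a short proof of his theorem, for all root data and under the same hypotheses, without basic hypergeometric series or addition formulas for theta functions.

Restricting the equations to a coordinate axis leaves a $2\times 2$ system. Its connection matrix is found by applying Liouville's theorem in the independent variable and then in the spectral parameter. The argument works for a vector of regular weight in any module.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A module over an affine Hecke algebra determines a system of difference equations with Weyl group symmetry, Cherednik's quantum affine KZ equations \cite{C1,C2}. Each Weyl chamber singles out solutions that look like plane waves far inside it. The connection problem asks how the solutions belonging to different chambers are related. For principal series modules the answer is the main theorem of Stokman's paper \cite[Thm.~3.15]{S4}: the matrix of a simple reflection splits into blocks of size one and two, with entries given by theta functions. For the spin representation of type $C$ the blocks assemble to the elliptic $R$-matrix that occurs in the work of Frenkel and Reshetikhin \cite{FR}, and to a four-parameter elliptic $K$-matrix \cite[Thm.~2.10]{S4}. Further modules of type $A$ were treated by Galleas and Stokman \cite{GS}.

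The only proof known to us is spread over several papers. The power series solutions come from the bispectral quantum KZ equations \cite{vMS,vM,S3}. The difference Cherednik-Matsuo correspondence \cite{C2,S1} converts them to eigenfunctions of the Macdonald-Koornwinder operators, and these are reduced to rank one \cite{LS,S3}. In rank one the eigenfunctions are very-well-poised ${}_8\phi_7$ series \cite{IR}, whose connection formula is derived in \cite{S2} from Bailey's transformations \cite[(III.23), (III.36), (III.37)]{GR}. This settles the minimal principal series \cite{S3}. The general case is reached in \cite{S4} by a specialisation, which involves a cancellation of poles and the three-term addition formula for theta functions.

In this paper we work with the KZ equations throughout and use none of these results. The main point is that the rank one connection matrix can be computed without solving the equation. The two reflections have four fixed points on the underlying elliptic curve, and there the factors of the transport matrix become the identity. This determines the diagonal entries completely, and the off-diagonal entries up to a factor $h(u)$ depending on the spectral parameter. The vanishing of one determinant gives $h(u)h(1/u)=1$. For parameters near the trivial ones, $h$ has neither zeros nor poles in the closed unit disc, and so it is constant.

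Several ingredients are classical. The study of connection matrices through their poles and multipliers goes back to Birkhoff \cite{Bi}, see also \cite{Sa}. Suslov \cite{Su} evaluated a Wronskian of ${}_8\phi_7$ series by an elliptic function argument, and the four half periods are visible in the elliptic $K$-operators of Komori and Hikami \cite{KH}. The determination of $h$ is the usual uniqueness argument for a Wiener-Hopf factorisation. Reduction to rank one follows the strategy of \cite{HO,FR,S3}. The power series are built by a Frobenius recursion, as in \cite{vMS}, and spurious poles are removed by a codimension argument familiar from Harish-Chandra series, cf.\ \cite{Op}. What we have not found in the literature is the resulting derivation of the rank one formula.

We quote only the algebra needed to formulate the theorem: the Bernstein presentation with its intertwiners, the existence of Cherednik's cocycle and, for the application to spin chains, the identification of the spin representation. Section \ref{sec2} treats rank one. In Section \ref{sec3} we construct the basis of power series solutions (Corollary \ref{basis}) and prove a connection formula for arbitrary modules (Theorem \ref{universal}). Stokman's theorem (Theorem \ref{main}) and its spin chain case (Corollary \ref{spin}) follow from it. Numbered references to \cite{S4} are to the arXiv version.

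\section{The connection problem in rank one}\label{sec2}

\subsection{A two-dimensional representation}
Fix $0<p<1$ and put
\[
(x_1,\ldots,x_r)_\infty:=\prod_{i=1}^r\prod_{j\geq 0}(1-p^jx_i),\qquad
\theta(x_1,\ldots,x_r):=\prod_{i=1}^r(x_i,p/x_i)_\infty .
\]
When needed, the base is shown after a semicolon. The zeros of $\theta$ are simple and form the set $p^\Z$, and
\begin{equation}\label{theta}
\theta(px)=\theta(1/x)=-\theta(x)/x .
\end{equation}

For $k,l\in\C^*$ and an operator $T$ with $(T-k^{-1})(T+k)=0$ set
\begin{equation}\label{B}
\begin{split}
D_{k,l}(t)&:=(1-k^{-1}l^{-1}t)(1+k^{-1}lt),\\
B_{k,l}(T;t)&:=1+\frac{(1-t^2)(T-k^{-1})}{kD_{k,l}(t)}
=\frac{T^{-1}+(l-l^{-1})t-Tt^2}{kD_{k,l}(t)} .
\end{split}
\end{equation}
The eigenvalues $k^{-1}$ and $-k$ of $T$ give the eigenvalues $1$ and $t^2D(1/t)/D(t)$ of $B(t)$. Moreover
\begin{equation}\label{Bprop}
B(t)B(1/t)=1,\qquad B(0)=k^{-1}T^{-1},\qquad B(\infty)=kT,\qquad B(\pm1)=1,
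\end{equation}
the last provided that $D(\pm1)\neq0$.

Let $\bk=(k_0,l_0,k_1,l_1)\in(\C^*)^4$. The Askey-Wilson parameters and their duals are
\begin{align*}
(a,b,c,d)&:=(k_1l_1,\,-k_1/l_1,\,p^{1/2}k_0l_0,\,-p^{1/2}k_0/l_0),\\
(\wt a,\wt b,\wt c,\wt d)&:=(k_1k_0,\,-k_1/k_0,\,p^{1/2}l_1l_0,\,-p^{1/2}l_1/l_0).
\end{align*}
For $u\in\C^*$ let $V_u$ be the space with ordered basis $(v,v')$ and operators
\[
T_0=\begin{pmatrix}0&u^{-1}\\ u&k_0^{-1}-k_0\end{pmatrix},\qquad
T_1=\begin{pmatrix}k_1^{-1}-k_1&1\\ 1&0\end{pmatrix}.
\]
Then $T_j$ has eigenvalues $k_j^{-1},-k_j$, and $T_1T_0$ is upper triangular with diagonal $(u,u^{-1})$. The matrices are forced by the two Hecke relations, by $T_1T_0v=uv$ and by $v'=T_1^{-1}v$. Hence, for any two operators satisfying these Hecke relations, every $u$-eigenvector of their product $T_1T_0$ is the image of $v$ under a unique intertwiner from $V_u$.

Abbreviate $B_j(t):=B_{k_j,l_j}(T_j;t)$, $D_j:=D_{k_j,l_j}$ and $\wt D:=D_{k_1,k_0}$. If $\wt D(1/u)\neq 0$, define
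\begin{equation}\label{vstar}
v^*:=B_{k_1,k_0}(T_1;1/u)v=\frac{(1-u^{-1}T_1T_0)v'}{k_1\wt D(1/u)} .
\end{equation}
The second expression shows that
\begin{equation}\label{detv}
T_1T_0v^*=u^{-1}v^*,\qquad \det(v,v^*)=\frac{k_1(1-u^2)}{(1-\wt au)(1-\wt bu)} .
\end{equation}
So there is an intertwiner $\iota:V_{1/u}\to V_u$ with $\iota(v)=v^*$. For generic $u$ it also satisfies $\iota(v^*)=v$, by \eqref{Bprop}.

\subsection{Power series solutions}
The following lemma will serve in every rank.

\begin{lem}\label{conv}
Let $r\in(0,1)^n$, and let $P(\bt)=\sum_\nu P_\nu\bt^\nu$ be a matrix polynomial in $\bt\in\C^n$ whose coefficients are holomorphic on a complex manifold $X$. Suppose that $\psi=\sum_\nu\psi_\nu\bt^\nu$ is a formal power series with coefficients holomorphic on $X$, and that
\[
\psi(\bt)=P(\bt)\psi(r_1t_1,\ldots,r_nt_n).
\]
Then $\psi$ converges normally on compacta of $\C^n\times X$.
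\end{lem}
\begin{proof}
The equation is the recursion
\begin{equation}\label{rec}
(1-r^\nu P(0))\psi_\nu=\sum_{\nu'\neq0}r^{\nu-\nu'}P_{\nu'}\psi_{\nu-\nu'} .
\end{equation}
Take supremum norms over a compact subset of $X$. For some $K$ and all large $|\nu|$ we get $\|\psi_\nu\|\leq Kr^\nu\max_{0<|\nu'|\leq\deg P}\|\psi_{\nu-\nu'}\|$. Given $R\geq1$, we have $Kr^\nu R^{\deg P}\leq1$ for large $|\nu|$. By induction $R^{|\nu|}\|\psi_\nu\|$ is bounded.
\end{proof}

The rank one KZ equation, with the plane wave removed, is
\begin{equation}\label{KZ1}
g(t)=\wt au\,C(t)g(pt),\qquad C(t):=B_0(p^{1/2}t)B_1(pt).
\end{equation}
Put
\[
S(t):=(pt/a,pt/b,pt/c,pt/d)_\infty,\qquad
\wt S(u):=(pu/\wt a,pu/\wt b,pu/\wt c,pu/\wt d)_\infty .
\]
Since $S(t)/S(pt)=D_0(p^{1/2}t)D_1(pt)$, the equation for $\psi=Sg$ reads $\psi(t)=P(t)\psi(pt)$, where $P(t)$ is $u$ times the product of the numerators \eqref{B} of the two factors of $C(t)$. The matrix $P(0)=u(T_1T_0)^{-1}$ fixes $v$, and its other eigenvalue is $u^2$. Because $uT_0^{\pm1}$ are polynomial in $u$, the matrix $P(t)$ is polynomial in both $t$ and $u$.

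By \eqref{rec} and Lemma \ref{conv}, if $u^2\notin p^{\Z_{<0}}$ then \eqref{KZ1} has a unique power series solution $g(t)=g(t,u)$ with $g(0)=v$. Furthermore
\begin{equation}\label{hol}
S(t)g(t,u)\text{ is holomorphic in }(t,u,\bk)\text{ for }t,u\in\C,\ u^2\notin p^{\Z_{<0}} .
\end{equation}
It will matter that $u=0$ is allowed here. The second solution is $g^*(t):=\iota(g(t,1/u))$. It satisfies $g^*(0)=v^*$ and $g^*(t)=\wt au^{-1}C(t)g^*(pt)$.

\subsection{The connection coefficients}
Put $\delta:=d/\wt a=\wt d/a$, and note that
\begin{equation}\label{pars}
abc\,\delta=p\wt a,\qquad \wt b\,c\,\delta=b\,\wt c\,\delta=p .
\end{equation}
Define $\Theta(t):=\theta(at,bt,ct,dt)$, $N(u):=(pu^2)_\infty/\wt S(u)$ and
\[
\cE(t,u):=\frac{\theta(at,bt,ct,\delta tu)}{\theta(t^2,\wt du)},\qquad
\wt\cE(u,t):=\frac{\theta(\wt au,\wt bu,\wt cu,\delta tu)}{\theta(u^2,dt)} .
\]
In our normalisation the coefficients of \cite{S2,S4} are
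\begin{align}
m_+(t,u)&:=\frac{\wt\cE(1/u,t)-\cE(1/t,u)}{\cE(t,u)},\label{mplus}\\
m_-(t,u)&:=\frac{N(1/u)}{N(u)}\,\frac{\wt\cE(u,t)}{\cE(t,u)}
=\frac{(\wt au,\wt bu,\wt cu,\wt du)_\infty\,\wt S(u)}{(u^2,pu^2)_\infty}\,
\frac{\theta(t^2)}{\Theta(t)} .\label{mminus}
\end{align}
By \eqref{theta} and \eqref{pars}, the substitution $t\mapsto pt$ multiplies $\theta(t^2)/\Theta(t)$ by $\wt a^2$.

\begin{lem}\label{interp}
The function $\Theta m_+$ is holomorphic in $(t,u,\bk)$ for $t,u\in\C^*$, $u^2\notin p^\Z$. For such $u$, $m_+(\cdot,u)$ is the only meromorphic function $m$ on $\C^*$ with the following properties.
\begin{enumerate}
\item $\Theta m$ is holomorphic.
\item $m(pt)=(\wt au)^2m(t)$.
\item $\Theta\cdot(m-1)$ vanishes at $t=\pm1$, and $\Theta\cdot(m-\wt au)$ vanishes at $t=\pm p^{1/2}$.
\end{enumerate}
In particular, $m_+(\cdot,u)\equiv1$ if $\wt au=1$.
\end{lem}
\begin{proof}
The difference of two such functions, divided by $\theta(t^2)/\Theta(t)$, is holomorphic on $\C^*$ and is multiplied by $u^2$ under $t\mapsto pt$. As $u^2\notin p^\Z$, all its Laurent coefficients vanish. This proves uniqueness.

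Clearing denominators in \eqref{mplus} gives
\[
\theta(\delta tu)\Theta(t)m_+(t,u)=
\frac{\theta(t^2,\wt du,\wt a/u,\wt b/u,\wt c/u,\delta t/u)}{\theta(u^{-2})}
+t^2\theta(dt,a/t,b/t,c/t,\delta u/t).
\]
We use \eqref{theta} and \eqref{pars}. Under $t\mapsto pt$ both terms on the right are multiplied by $-u/(p\delta t^5)$, which gives (2). When $\delta tu=1$ the two terms are $\pm\theta(t^2,dt,a/t,b/t,c/t)$ and cancel. The right hand side is therefore divisible by $\theta(\delta tu)$, which gives the holomorphy. At $t^2=1$ and at $t^2=p$ the first term vanishes, and the second equals $\theta(\delta tu)\Theta(t)$ and $\wt au\,\theta(\delta tu)\Theta(t)$ respectively. This gives (3) for generic $u$, and for the remaining $u$ by continuity.
\end{proof}

\subsection{The connection formula}
\begin{thm}\label{rankone}
For all $\bk$, and all $u\in\C^*$ with $u^2\notin p^\Z$ and $\wt D(1/u)\neq0$,
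\begin{equation}\label{conn1}
B_1(1/t)g(1/t)=m_+(t,u)g(t)+m_-(t,u)g^*(t).
\end{equation}
\end{thm}
\begin{proof}
After multiplication by $\wt D(1/u)\Theta(t)S(t)S(1/t)D_1(1/t)$, every term is holomorphic in $(t,u,\bk)$. So we may take $u$ generic, and $\bk$ generic and close to $\mathbf 1=(1,1,1,1)$. Write $f(t)$ for the left hand side of \eqref{conn1}.

\smallskip\noindent{\bf Step 1: poles.}
The eigenvalues of $B_0$ and $B_1$ give
\[
\wt a^2\det C(t)=(1-pat)(1-pbt)(1-ct)(1-dt)\,S(pt)/S(t).
\]
Iterating the difference equation for $\det(g,g^*)$ we obtain
\begin{equation}\label{wronskian}
\det(g(t),g^*(t))=\det(v,v^*)\,(pat,pbt,ct,dt)_\infty/S(t).
\end{equation}
Thus $f=M_+g+M_-g^*$ with
\[
M_+=\frac{\det(f,g^*)}{\det(g,g^*)},\qquad M_-=\frac{\det(g,f)}{\det(g,g^*)} .
\]
The functions $Sg$, $Sg^*$ and $D_1(1/t)S(1/t)f(t)$ are holomorphic on $\C^*$, and
\[
D_1(1/t)S(1/t)(pat,pbt,ct,dt)_\infty=\Theta(t)/(abt^2).
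\]
Hence $\Theta M_+$ and $\Theta M_-$ are holomorphic on $\C^*$.

\smallskip\noindent{\bf Step 2: the dependence on $t$.}
Equation \eqref{KZ1} at $1/(pt)$, together with \eqref{Bprop}, yields
\begin{equation}\label{feq}
\wt au\,f(t)=B_0(p^{1/2}t)\,g(1/(pt))=C(t)f(pt).
\end{equation}
Comparing with the equations for $g$ and $g^*$ we find
\[
M_+(pt)=(\wt au)^2M_+(t),\qquad M_-(pt)=\wt a^2M_-(t).
\]
Now use $B_j(\pm1)=1$. At $t=\pm1$ we have $f=g$, and at $t=\pm p^{-1/2}$ we have $\wt auf=g$ by \eqref{feq}. Since $\bk$ is generic, $g$ and $g^*$ are finite and independent at these points. So $M_+$ has the three properties of Lemma \ref{interp}, and $M_-$ vanishes wherever $\theta(t^2)$ does. Then $\Theta M_-/\theta(t^2)$ is holomorphic and invariant under $t\mapsto pt$, hence constant. We conclude that
\[
M_+=m_+,\qquad M_-=h(u)m_-
\]
with $h(u)$ independent of $t$.

\smallskip\noindent{\bf Step 3: an equation for $h$.}
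Apply $\iota$ to the same expansion for $V_{1/u}$. This gives
\[
B_1(1/t)g^*(1/t)=h(1/u)m_-(t,1/u)g(t)+m_+(t,1/u)g^*(t).
\]
The matrix $B_1(1/a)$ is singular because $D_1(a)=0$. At $t=a$ the vectors $B_1(1/t)g(1/t)$ and $B_1(1/t)g^*(1/t)$ are therefore dependent, whereas $g(a)$ and $g^*(a)$ are independent. Hence
\[
m_+(a,u)m_+(a,1/u)=h(u)h(1/u)\,m_-(a,u)m_-(a,1/u).
\]
Since $\cE(1/a,\cdot)=0$, formulas \eqref{mplus} and \eqref{mminus} show that for either sign
\[
m_\pm(a,u)m_\pm(a,1/u)=\frac{\wt\cE(u,a)\wt\cE(1/u,a)}{\cE(a,u)\cE(a,1/u)}\neq0 .
\]
So $h(u)h(1/u)=1$.

\smallskip\noindent{\bf Step 4: the dependence on $u$.}
Evaluate
\[
h(u)=\frac{\det(g(t),f(t))}{m_-(t,u)\det(g(t),g^*(t))}
\]
at $t=\sqrt{-1}$. By \eqref{detv}, \eqref{mminus} and \eqref{wronskian}, the denominator is
\[
(p\wt au,p\wt bu,\wt cu,\wt du)_\infty\,\wt S(u)/(pu^2)_\infty^2
\]
times a function of $\bk$ that is holomorphic and nonzero near $\mathbf 1$. In view of \eqref{hol}, $h$ is thus holomorphic in $(u,\bk)$ on a neighbourhood of $\{|u|\leq p^{-1/4}\}\times\{\mathbf 1\}$.

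At $\bk=\mathbf 1$ we have $B_j(t)=T_j$, $g=v$ and $f=g^*=v'$. Also $m_-=1$, because $(x,-x,p^{1/2}x,-p^{1/2}x)_\infty=(x^2)_\infty$. So $h=1$ there. For $\bk$ close to $\mathbf 1$ it follows that $|h(u)-1|<1$ on $|u|\leq p^{-1/4}$. By Step 3 the function $1/h(1/u)$ continues $h$ holomorphically to the rest of the Riemann sphere. Hence $h$ is a constant with $h^2=1$ and $|h-1|<1$, that is, $h=1$.
\end{proof}

\section{The connection problem in arbitrary rank}\label{sec3}

\subsection{Notations}
The setting is that of \cite[\S3.1]{S4}. Fix $0<q<1$. Let $R_0=R_0^+\cup R_0^-$ be a reduced irreducible crystallographic root system in a Euclidean space $E$, which it need not span. Denote its simple roots by $\alpha_1,\ldots,\alpha_n$, its root lattice by $Q$ and its Weyl group by $W_0$, and put $Q_+:=\sum_i\Z_{\geq0}\alpha_i$. Let $w_0\in W_0$ be the longest element and define $i^*$ by $\alpha_{i^*}=-w_0\alpha_i$.

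Take either $\mu_\alpha=1$ for all $\alpha$ (untwisted case) or $\mu_\alpha=|\alpha|^2/2$ for all $\alpha$ (twisted case). Set $\wt\alpha:=\mu_\alpha\alpha^\vee$, so that $\wt\alpha^\vee=\alpha/\mu_\alpha$. Let $\Lambda,\wt\Lambda\subset E$ be full lattices with
\[
\alpha\in\Lambda,\quad(\Lambda,\alpha^\vee)\subseteq\Z,\qquad
\wt\alpha\in\wt\Lambda,\quad(\wt\Lambda,\wt\alpha^\vee)\subseteq\Z\qquad(\alpha\in R_0).
\]
The group $W=W_0\ltimes\wt\Lambda$ acts on $E_\C=\C\otimes E$, with $\tau(\lambda)$ the translation by $\lambda$. It permutes the affine roots $\alpha^{(r)}(\bz):=\mu_\alpha r+(\alpha,\bz)$, $r\in\Z$. The alcove
\[
\mathcal A:=\{\bz\in E\mid 0<(\alpha,\bz)<\mu_\alpha\ \ \forall\,\alpha\in R_0^+\}
\]
determines simple affine roots $\alpha_0,\ldots,\alpha_n$ and reflections $s_0,\ldots,s_n$. Let $\mathrm{Inv}(w)$ be the set of affine roots that are positive on $\mathcal A$ and negative on $w\mathcal A$, and let $\ell(w):=\#\mathrm{Inv}(w)$. For dominant $\lambda\in\wt\Lambda$,
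\begin{equation}\label{inv}
\mathrm{Inv}(\tau(\lambda))=\{(-\alpha)^{(r)}\mid\alpha\in R_0^+,\ 1\leq r\leq(\lambda,\wt\alpha^\vee)\}.
\end{equation}

A multiplicity function assigns to each affine root $\fa=\alpha^{(r)}$ two numbers $\kappa_\fa,\kappa_{2\fa}\in\C$ in a $W$-invariant way, with $\kappa_{2\fa}=\kappa_\fa$ unless $(\Lambda,\alpha^\vee)\subseteq2\Z$. To $\alpha\in R_0$ we attach the rank one data
\[
p=p_\alpha:=q^{2\mu_\alpha},\qquad
(k_0,l_0,k_1,l_1):=(q^{\kappa_{\alpha^{(1)}}},q^{\kappa_{2\alpha^{(1)}}},q^{\kappa_\alpha},q^{\kappa_{2\alpha}}).
\]
The corresponding objects of Section \ref{sec2} get a subscript $\alpha$. They depend only on $W_0\alpha$, so they agree for $\alpha_i$ and $\alpha_{i^*}$. Finally put
\[
\rho:=\frac12\sum_{\alpha\in R_0^+}(\kappa_\alpha+\kappa_{\alpha^{(1)}})\wt\alpha^\vee,\qquad
\wt\rho:=\frac12\sum_{\alpha\in R_0^+}(\kappa_\alpha+\kappa_{2\alpha})\alpha^\vee .
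\]
For a simple root $\alpha\in R_0$ we have $(\rho,\wt\alpha)=\kappa_\alpha+\kappa_{\alpha^{(1)}}$ and $(\wt\rho,\alpha)=\kappa_\alpha+\kappa_{2\alpha}$.

\subsection{Principal series representations}
The extended affine Hecke algebra $H$ has a basis $\{T_w\}_{w\in W}$ with $T_wT_{w'}=T_{ww'}$ when the lengths add. The elements $T_j:=T_{s_j}$ satisfy $(T_j-q^{-\kappa_j})(T_j+q^{\kappa_j})=0$, where $\kappa_j:=\kappa_{\alpha_j}$. For $1\leq i\leq n$ we have $T_iT_{w_0}=T_{w_0}T_{i^*}$.

We use the following standard facts \cite[\S\S2, 3, 5]{Lu}. There is a homomorphism $\lambda\mapsto Y^\lambda$ from $\wt\Lambda$ to $H^\times$ with $Y^\lambda=T_{\tau(\lambda)}$ for dominant $\lambda$. The $T_wY^\lambda$ ($w\in W_0$, $\lambda\in\wt\Lambda$) form a basis of $H$, and $Y^\lambda T_w$ equals $T_wY^{w^{-1}\lambda}$ plus terms with shorter $w$. The intertwiners
\[
J_i:=\wt D_{\alpha_i}(Y^{-\wt\alpha_i})+q^{-\kappa_i}(T_i-q^{-\kappa_i})(1-Y^{-2\wt\alpha_i})\qquad(1\leq i\leq n)
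\]
satisfy the braid relations, so that $J_\sigma$ is defined for $\sigma\in W_0$, and
\begin{equation}\label{J}
Y^\lambda J_i=J_iY^{s_i\lambda},\qquad
J_i^2=\wt D_{\alpha_i}(Y^{\wt\alpha_i})\wt D_{\alpha_i}(Y^{-\wt\alpha_i}).
\end{equation}

All modules are finite dimensional. A vector $\bv$ has weight $\eta\in E_\C$ if $Y^\lambda\bv=q^{-(\lambda,\eta)}\bv$ for all $\lambda$.

Let $I\subseteq\{1,\ldots,n\}$, let $R_0^I$ be the subsystem spanned by the $\alpha_i$ ($i\in I$), and put $W_0^I:=\{\sigma\in W_0\mid\sigma\alpha_i\in R_0^+\ \forall\,i\in I\}$. Let $\gamma\in E_\C$ satisfy $(\wt\alpha_i,\gamma)=(\wt\alpha_i,\rho)$ for $i\in I$. The principal series module $M_I(\gamma)$ is induced from the character $T_i\mapsto q^{-\kappa_i}$ ($i\in I$), $Y^\lambda\mapsto q^{-(\lambda,\gamma)}$ of the subalgebra generated by these elements. It has the basis $\{T_\sigma\otimes1\}_{\sigma\in W_0^I}$.

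For $I=\emptyset$ we write $M(\eta)$, with generator $\bv_\eta=1\otimes 1$. We identify all $M(\eta)$ with one vector space by means of the basis $\{T_w\bv_\eta\}_{w\in W_0}$. Then $H$ acts holomorphically in $\eta$, and the $Y^\lambda$ are triangular with diagonal entries $q^{-(\lambda,w\eta)}$. Every vector of weight $\eta$ in a module $V$ is the image of $\bv_\eta$ under a unique $H$-linear map $M(\eta)\to V$.

\begin{defi}\label{generic}
We call $\gamma$ generic if
\begin{enumerate}
\item $q^{2(\wt\alpha,\gamma)}\neq1$ and $\wt D_\alpha(q^{(\wt\alpha,\gamma)})\neq0$ for all $\alpha\in R_0^+\setminus R_0^I$;
\item $q^{2(\wt\alpha,\gamma)}\notin p_\alpha^{\Z_{>0}}$ and $\wt S_\alpha(q^{-(\wt\alpha,\gamma)})\neq0$ for all $\alpha\in R_0\setminus(R_0^I\cap R_0^-)$.
\end{enumerate}
We call $\eta\in E_\C$ regular if $q^{2(\wt\alpha,\eta)}\notin p_\alpha^\Z$ for all $\alpha\in R_0$.
\end{defi}
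These are the conditions of \cite[Def.~3.12]{S4} and the additional condition of \cite[Thm.~3.15]{S4}. For generic $\gamma$ and $\sigma\in W_0^I$ set
\[
\bb_\sigma:=\Bigl(\prod_{\alpha\in R_0^+\cap\sigma^{-1}R_0^-}\wt D_\alpha(q^{(\wt\alpha,\gamma)})\Bigr)^{-1}J_\sigma\otimes1\in M_I(\gamma).
\]
No root in the product lies in $R_0^I$, so this is well defined. By \eqref{J}, $\bb_\sigma$ has weight $\sigma\gamma$.

\begin{lem}\label{weights}
The $\bb_\sigma$ form a basis of $M_I(\gamma)$. Let $\sigma\in W_0^I$ and $1\leq i\leq n$.
\begin{enumerate}
\item If $s_i\sigma\notin W_0^I$ then $J_i\bb_\sigma=0$ and $(\wt\alpha_i,\sigma\gamma)=(\wt\alpha_i,\rho)$.
\item If $s_i\sigma\in W_0^I$ then $J_i\bb_\sigma=\wt D_{\alpha_i}(q^{(\wt\alpha_i,\sigma\gamma)})\bb_{s_i\sigma}$.
\end{enumerate}
\end{lem}
\begin{proof}
By Definition \ref{generic}(1), $\bb_\sigma$ is a nonzero multiple of $T_\sigma\otimes1$ plus shorter terms, so the $\bb_\sigma$ form a basis. In case (1) we have $\sigma\alpha_j=\alpha_i$ for some $j\in I$. This gives the value of $(\wt\alpha_i,\sigma\gamma)$. It also gives $J_iJ_\sigma=J_\sigma J_j$, and $J_j\otimes1=0$ because $\wt D(\wt a)=0$. Case (2) holds by definition if $\ell(s_i\sigma)>\ell(\sigma)$, and follows from this and the formula for $J_i^2$ otherwise.
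\end{proof}

\subsection{Quantum affine KZ equations}
For $0\leq j\leq n$ let $\mathcal B_j(t):=B_{k,l}(T_j;t)$ with $(k,l)=(q^{\kappa_{\alpha_j}},q^{\kappa_{2\alpha_j}})$. Cherednik's cocycle (\cite{C1,C2}; see \cite{S3} for general root data) is the unique family of $H$-valued meromorphic functions $C_w$ ($w\in W$) on $E_\C$ with
\[
C_{ww'}(\bz)=C_w(\bz)C_{w'}(w^{-1}\bz),\qquad C_{s_j}(\bz)=\mathcal B_j(q^{\alpha_j(\bz)}),
\]
and $C_\varpi=T_\varpi$ when $\ell(\varpi)=0$. It defines an action $(\nabla(w)f)(\bz):=C_w(\bz)f(w^{-1}\bz)$ of $W$ on meromorphic functions with values in an $H$-module. The quantum affine KZ equations are
\[
\nabla(\tau(\lambda))f=f\qquad\forall\,\lambda\in\wt\Lambda .
\]

We use the variables $t_j:=q^{-(\alpha_j,\bz)}$ ($1\leq j\leq n$) and write $\bt^\nu:=q^{-(\nu,\bz)}$ for $\nu\in Q$. The points corresponding to $\bz-\lambda$ and $s_i\bz$ are denoted by $q^\lambda\bt$ and $s_i\bt$. Let $L_i\subset\C^n$ be the $t_i$-axis.

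A reduced expression $w=s_{j_1}\cdots s_{j_r}\varpi$ gives
\begin{equation}\label{prod}
C_w(\bz)=\mathcal B_{j_1}(q^{\fa_1(\bz)})\cdots\mathcal B_{j_r}(q^{\fa_r(\bz)})T_\varpi,\qquad
\mathrm{Inv}(w)=\{\fa_1,\ldots,\fa_r\},
\end{equation}
with $\fa_m=s_{j_1}\cdots s_{j_{m-1}}\alpha_{j_m}$. If $\fa_m$ has gradient $\pm\alpha$ with $\alpha\in R_0^+$, its factor is a rational function of $\bt^\alpha$. At $\bt^\alpha=0$ this factor equals $\mathcal B_{j_m}(\infty)$ for gradient $\alpha$, and $\mathcal B_{j_m}(0)$ for gradient $-\alpha$. In particular $C_w$ is regular and invertible at $\bt=0$. Note that $\bt^\alpha$ vanishes on $L_i$ unless $\alpha=\alpha_i$.

\begin{lem}\label{limits}
Let $\lambda\in\wt\Lambda$ and $1\leq i\leq n$, and take the rank one data of $\alpha_i$.
\begin{enumerate}
\item $C_{\tau(\lambda)}|_{\bt=0}=q^{(\rho,w_0\lambda)}T_{w_0}Y^{w_0\lambda}T_{w_0}^{-1}$.
\item If $(\lambda,\alpha_i)=0$ then $C_{\tau(\lambda)}$ is constant on $L_i$.
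\item There is a $T'\in H$ with $(T'-k_0^{-1})(T'+k_0)=0$ such that
\[
C_{\tau(\wt\alpha_i)}|_{L_i}=B_{k_0,l_0}(T';p^{1/2}t_i)B_{k_1,l_1}(T_i;pt_i),\qquad
T_iT'=T_{w_0}Y^{\wt\alpha_{i^*}}T_{w_0}^{-1}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(1) Both sides are multiplicative in $\lambda$, so we may assume that $\lambda':=w_0\lambda$ is dominant. The cocycle property gives
\[
C_{\tau(\lambda)}(\bz)=C_{w_0}(\bz)\,C_{\tau(\lambda')}(w_0\bz)\,C_{w_0}(\bz-\lambda)^{-1}.
\]
Expand the three cocycle values by \eqref{prod}. As functions of $\bz$, all exponents have positive gradient. By \eqref{Bprop} the value at $\bt=0$ is $T_{w_0}Y^{\lambda'}T_{w_0}^{-1}$ times $\prod_{\fa\in\mathrm{Inv}(\tau(\lambda'))}q^{\kappa_\fa}$. This product is $q^{(\rho,\lambda')}$ by \eqref{inv}. Indeed, $\kappa_{(-\alpha)^{(r)}}$ depends only on the parity of $r$, and is independent of $r$ if $(\lambda',\wt\alpha^\vee)$ is odd.

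(2) No root in $\mathrm{Inv}(\tau(\lambda))$ has gradient $\pm\alpha_i$.

(3) The strip $0<(\alpha_i,\bz)<\mu_{\alpha_i}$ contains $\mathcal A$. Choose an alcove $w\mathcal A$ in this strip with a wall on the hyperplane $(\alpha_i,\bz)=\mu_{\alpha_i}$. Then $w\alpha_j=(-\alpha_i)^{(1)}$ for some $j$. With $s:=ws_jw^{-1}$ we have $\tau(\wt\alpha_i)=ss_i$, whence
\[
C_{\tau(\wt\alpha_i)}(\bz)=C_w(\bz)\,\mathcal B_j(p^{1/2}t_i)\,C_w(s\bz)^{-1}\,\mathcal B_i(pt_i).
\]
No root in $\mathrm{Inv}(w)$ has gradient $\pm\alpha_i$, and $s$ preserves the sign of every other gradient. So $C_w(\bz)$ and $C_w(s\bz)$ restrict on $L_i$ to the same constant $U\in H^\times$. The first formula follows with $T':=UT_jU^{-1}$. Setting $t_i=0$ in it and comparing with (1) gives the second, since $q^{(\rho,\wt\alpha_{i^*})}=k_0k_1$.
\end{proof}

\subsection{Power series solutions}
The function $q^{(\rho-\eta,w_0\bz)}G(\bt)$ solves the KZ equations if and only if
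\begin{equation}\label{KZ}
G(\bt)=A_\lambda^\eta(\bt)G(q^\lambda\bt),\qquad A_\lambda^\eta:=q^{(\eta-\rho,w_0\lambda)}C_{\tau(\lambda)},
\end{equation}
for all $\lambda\in\wt\Lambda$. By Lemma \ref{limits}(1), the operators $A_\lambda^\eta(0)$ on $M(\eta)$ fix $T_{w_0}\bv_\eta$. They are simultaneously triangular, with diagonal entries $q^{(\eta-w\eta,w_0\lambda)}$ ($w\in W_0$).

Call $\eta$ \emph{nonresonant} if $q^{(\lambda,w\eta-w'\eta+\nu)}\neq1$ for all $w,w'\in W_0$, $\lambda\in\wt\Lambda$ and $\nu\in Q$ with $(\lambda,\nu)\neq0$. This excludes countably many hyperplanes. For nonresonant $\eta$,
\begin{equation}\label{nonres}
1-q^{(\lambda,\nu)}A_\lambda^{\eta'}(0)\text{ is invertible on }M(\eta)\quad\text{if }\eta'\in W_0\eta\text{ and }(\lambda,\nu)\neq0 .
\end{equation}
Put
\[
\mathcal S(\bt):=\prod_{\alpha\in R_0^+}S_\alpha(\bt^\alpha),\qquad
\mathcal U:=\{\eta\in E_\C\mid q^{2(\wt\alpha,\eta)}\notin p_\alpha^{\Z_{>0}}\ \ \forall\,\alpha\in R_0^+\}.
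\]

\begin{prop}\label{series}
There is a unique $M(\eta)$-valued holomorphic function $\psi(\bt,\eta)=\sum_{\nu\in Q_+}\psi_\nu(\eta)\bt^\nu$ on $\C^n\times\mathcal U$ such that $\psi_0=T_{w_0}\bv_\eta$ and $\psi/\mathcal S$ solves \eqref{KZ} for all $\lambda\in\wt\Lambda$.
\end{prop}
\begin{proof}
The function $\mathcal S$ is the product of the $D_{k,l}(q^{\fa(\bz)})$, with $(k,l)=(q^{\kappa_\fa},q^{\kappa_{2\fa}})$, over all $\fa=(-\alpha)^{(r)}$ with $\alpha\in R_0^+$ and $r\geq1$. For dominant $\lambda$, the quotient $\mathcal S(\bt)/\mathcal S(q^\lambda\bt)$ consists of the factors indexed by \eqref{inv}. So it clears the denominators in \eqref{prod}, and \eqref{KZ} becomes
\begin{equation}\label{poly}
\psi(\bt)=P^\lambda(\bt)\psi(q^\lambda\bt)
\end{equation}
with $P^\lambda$ polynomial in $\bt$, holomorphic in $\eta$, and $P^\lambda(0)=A^\eta_\lambda(0)$.

Take one strictly dominant $\lambda$. For nonresonant $\eta$ the recursion \eqref{rec} gives a unique formal solution of \eqref{poly} with constant term $T_{w_0}\bv_\eta$. Its coefficients are meromorphic in $\eta$. The operators on the right of \eqref{poly} commute for different $\lambda$ and preserve this constant term. By uniqueness $\psi$ solves \eqref{poly} for all dominant $\lambda$, and these generate $\wt\Lambda$. By Lemma \ref{conv} it remains to show that each $\psi_\nu$ is holomorphic on $\mathcal U$.

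Let $\nu\neq0$ and assume this for the coefficients of lower degree. By \eqref{rec}, $(1-q^{(\lambda,\nu)}A^\eta_\lambda(0))\psi_\nu$ is holomorphic on $\mathcal U$ for every dominant $\lambda$. At a pole $\eta\in\mathcal U$ of $\psi_\nu$, no linear combination of these triangular operators can be invertible. So they have a common zero on the diagonal: for some $w\in W_0$,
\begin{equation}\label{res}
q^{(\lambda,\eta-w\eta+w_0\nu)}=1\qquad\forall\,\lambda\in\wt\Lambda .
\end{equation}
Clearly $w\neq1$. Suppose that $w$ is the reflection in $\beta\in R_0^+$. Taking absolute values in \eqref{res} shows that $-w_0\nu\in Q_+\cap\mathbb R\beta$, so $-w_0\nu=r\beta$ with $r\in\Z_{>0}$. Then $\lambda=\wt\beta$ gives $q^{2(\wt\beta,\eta)}=p_\beta^r$, contrary to $\eta\in\mathcal U$. For all other $w$ the rank of $1-w$ is at least two, and \eqref{res} confines $\eta$ to an analytic set of codimension at least two. A nonempty polar set has codimension one, so $\psi_\nu$ has no poles in $\mathcal U$.
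\end{proof}

If $\bv\in V$ has weight $\eta\in\mathcal U$, let $G_\bv(\bt)$ be the image of $\psi(\bt,\eta)/\mathcal S(\bt)$ under the map $M(\eta)\to V$, $\bv_\eta\mapsto\bv$. It solves \eqref{KZ}, and $G_\bv(0)=T_{w_0}\bv$.

Let $\gamma$ be generic and $\sigma\in W_0^I$. Since $\sigma^{-1}R_0^+$ does not meet $R_0^I\cap R_0^-$, Definition \ref{generic}(2) shows that $\sigma\gamma\in\mathcal U$, and that the scalar factor in
\begin{equation}\label{Phi}
\Phi_\sigma(\bz):=q^{(\rho-\sigma\gamma,\wt\rho+w_0\bz)}
\Bigl(\prod_{\alpha\in R_0^+}N_\alpha(q^{-(\wt\alpha,\sigma\gamma)})\Bigr)G_{\bb_\sigma}(\bt)
\end{equation}
is finite and nonzero. Let $F$ be the field of $\wt\Lambda$-periodic meromorphic functions on $E_\C$.

\begin{cor}\label{basis}
For generic $\gamma$, the $\Phi_\sigma$ $(\sigma\in W_0^I)$ form an $F$-basis of the meromorphic $M_I(\gamma)$-valued solutions of the quantum affine KZ equations.
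\end{cor}
\begin{proof}
The vectors $G_{\bb_\sigma}(0)=T_{w_0}\bb_\sigma$ form a basis of $M_I(\gamma)$. So every meromorphic $M_I(\gamma)$-valued function is a unique combination of the $\Phi_\sigma$ with meromorphic coefficients. It is a solution exactly when the coefficients are periodic.
\end{proof}

\begin{rema}
The function $\Phi_\sigma$ is $\Phi^I_{\sigma^{-1}}(\cdot,\gamma)$ of \cite[Prop.~3.13]{S4}, with the same normalisation. By the uniqueness in Proposition \ref{series}, the series called $\Psi$ there is $\prod_{\alpha\in R_0^+}(p_\alpha q^{-2(\wt\alpha,\eta)};p_\alpha)_\infty\,\psi$. The map $M(\sigma\gamma)\to M_I(\gamma)$ used there sends the generator to $\bb_\sigma$.
\end{rema}

\subsection{The connection problem and its solution}
Fix $i\in\{1,\ldots,n\}$. Rank one notations now refer to the root $\alpha:=\alpha_i$. By \eqref{mminus}, $\Theta(t)m_-(t,u)/\wt D(1/u)$ extends holomorphically to all $u\in\C^*$ with $u^2\notin p^\Z$. The quotient below is understood in this sense.

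\begin{thm}\label{universal}
Let $\bv$ be a vector of regular weight $\eta$ in an $H$-module, and put $u:=q^{-(\wt\alpha_{i^*},\eta)}$. Then
\begin{equation}\label{conn}
\nabla(s_i)G_\bv=m_+(t_i,u)\,G_\bv+\frac{m_-(t_i,u)}{\wt D(1/u)}\,G_{J_{i^*}\bv}.
\end{equation}
\end{thm}
\begin{proof}
The identity is preserved by module maps, so let $\bv=\bv_\eta\in M(\eta)$. After multiplication by $\Theta(t_i)D_1(1/t_i)\mathcal S(\bt)\mathcal S(s_i\bt)$, every term is holomorphic in $\bz$ and in the regular weight $\eta$. We may therefore assume that $\eta$ is nonresonant and that $\wt D(1/u)\neq0$. Put
\[
\bv^*:=J_{i^*}\bv/\wt D(1/u)=B_{k_1,k_0}(T_{i^*};1/u)\bv,
\]
and let $\Delta$ be the difference of the two sides of \eqref{conn}. For fixed generic $t_i$, it is holomorphic in the remaining $t_j$ near zero.

We first show that $\Delta$ vanishes on $L_i$. By Lemma \ref{limits}(3), $T_{w_0}\bv$ is a $u$-eigenvector of $T_iT'$. Hence there is a linear map $V_u\to M(\eta)$ that intertwines the pair $(T_0,T_1)$ of Section \ref{sec2} with $(T',T_i)$ and sends $v$ to $T_{w_0}\bv$. By \eqref{vstar} it sends $v^*$ to $T_{w_0}\bv^*$. On $L_i$, equation \eqref{KZ} for $\lambda=\wt\alpha_i$ is the equation of $g$, and for the weight $s_{i^*}\eta$ it is the equation of $g^*$. By \eqref{nonres}, power series solutions of these equations are determined by their constant terms. So $G_\bv|_{L_i}$ and $G_{\bv^*}|_{L_i}$ are the images of $g$ and $g^*$. Since $s_i$ acts on $L_i\setminus\{0\}$ by $t_i\mapsto1/t_i$, Theorem \ref{rankone} gives $\Delta|_{L_i}=0$.

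Now choose $\lambda\in\wt\Lambda$ with $(\lambda,\alpha_i)=0$ and $(\lambda,\alpha_j)>0$ for $j\neq i$. Then $\tau(\lambda)$ commutes with $s_i$ and fixes $t_i$, and $A_\lambda^{s_{i^*}\eta}=A_\lambda^\eta$. So all three terms of \eqref{conn} satisfy \eqref{KZ} for this $\lambda$, and so does $\Delta$. Suppose that $\Delta\neq0$, and let $\Delta_\nu\bt^\nu$ be a nonzero term of lowest degree in its expansion in the $t_j$ ($j\neq i$). We have just seen that $\nu\neq0$, so $(\lambda,\nu)>0$. Lemma \ref{limits}(2) gives $\Delta_\nu=q^{(\lambda,\nu)}A^\eta_\lambda(0)\Delta_\nu$, contradicting \eqref{nonres}.
\end{proof}

To state the main theorem in its original form, put
\[
\omega(x,y):=q^{(\kappa_\alpha+\kappa_{2\alpha}-x)(\kappa_\alpha+\kappa_{\alpha^{(1)}}-y)/(2\mu_\alpha)} .
\]
The functions $\fe_\alpha$ and $\wt\fe_\alpha$ of \cite[\S3.5]{S4} are
\begin{equation}\label{e}
\fe_\alpha(x,y)=\frac{\wt\cE(q^y,q^{-x})}{\omega(x,y)},\qquad
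\wt\fe_\alpha(y,x)=\frac{\cE(q^x,q^{-y})}{\omega(x,y)} .
\end{equation}
Quotients of these functions are formed before $y$ is specialised.

\begin{thm}[{Stokman \cite[Thm.~3.15]{S4}}]\label{main}
Let $\gamma$ be generic and regular, and let $\sigma\in W_0^I$. Put $x:=(\alpha_i,\bz)$ and $y:=(\wt\alpha_{i^*},\sigma\gamma)$.
\begin{enumerate}
\item If $s_{i^*}\sigma\notin W_0^I$ then $\nabla(s_i)\Phi_\sigma=\Phi_\sigma$.
\item If $s_{i^*}\sigma\in W_0^I$ then
\begin{equation}\label{final}
\nabla(s_i)\Phi_\sigma=
\frac{\fe_{\alpha_i}(x,y)-\wt\fe_{\alpha_i}(y,x)}{\wt\fe_{\alpha_i}(y,-x)}\,\Phi_\sigma
+\frac{\fe_{\alpha_i}(x,-y)}{\wt\fe_{\alpha_i}(y,-x)}\,\Phi_{s_{i^*}\sigma}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Write $t=q^{-x}$ and $u=q^{-y}$. In \eqref{Phi}, split the inner product into its components along $\alpha_{i^*}$ and orthogonal to it, and recall that $s_{i^*}$ permutes $R_0^+\setminus\{\alpha_{i^*}\}$. The scalar factor is then $\omega(x,y)N(u)$ times a factor that is unchanged by $\bz\mapsto s_i\bz$ and by $\sigma\mapsto s_{i^*}\sigma$. Now apply Theorem \ref{universal} to $\bb_\sigma$ and use Lemma \ref{weights}.

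In case (1) we have $J_{i^*}\bb_\sigma=0$ and $y=\kappa_\alpha+\kappa_{\alpha^{(1)}}$. Hence $\omega(\pm x,y)=1$ and $\wt au=1$, and $m_+=1$ by Lemma \ref{interp}. In case (2) we obtain
\begin{equation}\label{final2}
\nabla(s_i)\Phi_\sigma=\frac{\omega(-x,y)}{\omega(x,y)}\,m_+(t,u)\,\Phi_\sigma
+\frac{\omega(-x,y)N(u)}{\omega(x,-y)N(1/u)}\,m_-(t,u)\,\Phi_{s_{i^*}\sigma},
\end{equation}
which is \eqref{final} by \eqref{mplus}, \eqref{mminus} and \eqref{e}.
\end{proof}

The coefficients in \eqref{final} lie in $F$ by the proof of Corollary \ref{basis}. As $\nabla$ is a group action, they determine the connection matrix of every element of $W_0$.

\subsection{The spin-$\frac12$ XXZ boundary qKZ equations}
Take the twisted case with $R_0$ of type $B_n$ in $E=\mathbb R^n$, with $\alpha_i=e_i-e_{i+1}$ ($i<n$), $\alpha_n=e_n$ and $\Lambda=\wt\Lambda=\Z^n$. Write $\kappa$ for the common multiplicity of the long roots. Let $I=\{1,\ldots,n-1\}$ and $\gamma_j=\xi+(n+1-2j)\kappa$, and assume that $\gamma$ is generic and regular. By \cite[Prop.~3.5]{SV}, $M_I(\gamma)$ is isomorphic to the spin representation on $(\C^2)^{\otimes n}$ with parameter $\xi$. Its quantum affine KZ equations are the boundary qKZ equations of \cite[\S2.2]{S4}.

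For $\epsilon\in\{\pm1\}^n$ let $w_\epsilon\in W_0^I$ be the element with $w_\epsilon(1,\ldots,1)=\epsilon$. Put $\Phi_\epsilon:=\Phi_{w_\epsilon}$ and $\xi_j:=\xi-\kappa(\epsilon_1+\cdots+\epsilon_{j-1})$. As in \cite[\S3.6]{S4}, we use the general definition of $\rho$; the vector displayed in \cite[\S2.3]{S4} differs from it, apparently by a misprint.

\begin{cor}[{\cite[Thm.~2.10]{S4}}]\label{spin}
Let $i<n$. If $\epsilon_i=\epsilon_{i+1}$ then $\nabla(s_i)\Phi_\epsilon=\Phi_\epsilon$. Otherwise, with $x=z_i-z_{i+1}$ and $y=2\epsilon_i\xi_i$,
\[
\nabla(s_i)\Phi_\epsilon=
q^{(2\kappa-y)x}\frac{\theta(q^{2\kappa},q^{y-x};q)}{\theta(q^y,q^{2\kappa-x};q)}\,\Phi_\epsilon
+q^{2\kappa(x-y)}\frac{\theta(q^{2\kappa-y},q^{-x};q)}{\theta(q^{-y},q^{2\kappa-x};q)}\,\Phi_{s_i\epsilon}.
\]
Finally, $\nabla(s_n)\Phi_\epsilon$ is the combination \eqref{final} of $\Phi_\epsilon$ and $\Phi_{s_n\epsilon}$ with $x=z_n$ and $y=\epsilon_n\xi_n$.
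\end{cor}
\begin{proof}
Here $i^*=i$. By the proof of Lemma \ref{weights}, $s_iw_\epsilon\notin W_0^I$ exactly when $s_i\epsilon=\epsilon$; otherwise $s_iw_\epsilon=w_{s_i\epsilon}$. The sequence $w_\epsilon e_1,\ldots,w_\epsilon e_n$ lists the $e_j$ with $\epsilon_j=1$ by increasing $j$, followed by the $-e_j$ with $\epsilon_j=-1$ by decreasing $j$. Hence $(w_\epsilon\gamma)_j=\epsilon_j\xi_j+(n-j)\kappa$, which gives the stated values of $y$.

It remains to simplify \eqref{final2} for a long root. Then $p=q^2$, $a=q^{2\kappa}$, and both sets of Askey-Wilson parameters equal $(a,-1,qa,-q)$. So $\Theta(t)=\theta(at,-t;q)$ and $\theta(t^2;p)=\theta(t,-t;q)$. It follows that
\[
\frac{\wt\cE(u,t)}{\cE(t,u)}=\frac{\theta(au,t;q)}{\theta(u,at;q)},\qquad
m_+(t,u)=\frac{\theta(a,t/u;q)}{\theta(1/u,at;q)} .
\]
The first formula is immediate. The second follows from Lemma \ref{interp}. Indeed, its right hand side equals $1$ at $t=1$ and is multiplied by $au$ under $t\mapsto qt$. Its product with $\Theta$ is holomorphic and, like $\Theta$, vanishes at $t=-1$ and $t=-q$.
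\end{proof}

These coefficients are the entries of the dynamical $R$- and $K$-matrices $R_{cm}$ and $K_{cm}$ of \cite[\S2.4]{S4}.

\end{document}
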